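\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Mmax}{M_{\max;\nu}}
\newcommand{\smax}{\sigma_{\max}}

\title{Sharp Rates in the High-dimensional Convergence Theorem\\ for U-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a U-statistic of degree two is approximated by the matching quadratic form of Gaussians, uniformly over the kernel, the data distribution and the dimension. If a normalised $\nu$-th moment is bounded, for any $\nu\in(2,\infty]$, the Kolmogorov distance is $O(n^{-(\nu-2)/(4\nu)})$, and this rate is attained. For $\nu=3$ the result improves the best known bound $n^{-1/14}$ to $n^{-1/12}$ and meets the lower bound of Huang and Orbanz. For bounded kernels it gives $n^{-1/4}$. Nothing is assumed about degeneracy, eigenvalues or expansions of the kernel. We also find the optimal exponent when the quadratic part of the kernel has effective rank at least $k$. Under three moments the rate is $n^{-k/12}$ for $k\le5$ and $n^{-1/2}$ for $k\ge7$. As an application, we obtain a dimension-independent $n^{-1/2}$ bound for a kernel Stein test under Gaussian mean-shift.
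\end{abstract}

\section{Introduction}

We study a real-valued U-statistic of degree two, computed from $n$ i.i.d.\ observations in $\R^d$. The kernel, the data distribution and $d$ may all change with $n$. This is the usual situation in high-dimensional testing, and in it neither the linear nor the quadratic part of the statistic can be discarded in advance.

Huang, Liu, Duncan and Gandy \cite{HLDG} showed that one quadratic form of Gaussians approximates the statistic in all regimes. Given $\nu\in(2,3]$ moments and an $L_\nu$ expansion of the kernel, their error is of order $n^{-(\nu-2)/(4\nu+2)}$. Huang and Orbanz \cite{HO} later gave an example with error of order $n^{-(\nu-2)/(4\nu)}$. These results leave open which exponent is correct, and whether further moments help.

We show that the exponent of the example is correct, and that the same formula gives the optimal exponent for every $\nu>2$. We also identify how much faster the convergence becomes when the spectrum of the kernel is spread out.

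\subsection{Overview of results}

Let $X_1,\dots,X_n$ be i.i.d.\ with law $R$ on $\R^d$, and let $u$ be a symmetric function in $L_2(R\otimes R)$. Put
\[
D_n=\frac1{n(n-1)}\sum_{1\le i\ne j\le n}u(X_i,X_j),\qquad D=\E u(X_1,X_2).
\]
Let $\Delta_n$ be the Kolmogorov distance between $D_n$ and its Gaussian counterpart $U_n$, defined in \eqref{eq:U} below. In terms of the moment ratio $\Mmax/\smax$ of \cite{HLDG}, Theorem~\ref{thm:main} states that
\[
\Delta_n\le C\Big(\frac{\Mmax}{\smax}\Big)^{1/2}n^{-\frac{\nu-2}{4\nu}}\qquad\text{for all }\nu\in(2,\infty],
\]
where $C$ is an absolute constant. Now suppose that the ratio is bounded, and that the quadratic part of $u$ keeps a fixed share of the total variance after its $k-1$ leading eigenvalues are deleted. Theorem~\ref{thm:rank} then gives the rate
\begin{equation}\label{eq:rate}
n^{-\min\left\{\frac{k(\nu-2)}{4\nu},\ \frac{\nu-2}{2},\ \frac12\right\}},
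\end{equation}
with an extra factor $\log n$ when the first exponent equals the smaller of the other two. Theorem~\ref{thm:lower} shows that all of these exponents are optimal. Some special cases are listed below.

\begin{center}
\begin{tabular}{lccccc}
\toprule
& Bound of \cite{HLDG} & Theorem~\ref{thm:main} & $k=2$ & $k=3$ & $k=7$\\
\midrule
$\nu=3$ & $n^{-1/14}$ & $n^{-1/12}$ & $n^{-1/6}$ & $n^{-1/4}$ & $n^{-1/2}$\\
$\nu=4$ & $n^{-1/14}$ & $n^{-1/8}$ & $n^{-1/4}$ & $n^{-3/8}$ & $n^{-1/2}$\\
$\nu=\infty$ & $n^{-1/14}$ & $n^{-1/4}$ & $n^{-1/2}\log n$ & $n^{-1/2}$ & $n^{-1/2}$\\
\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:setup} fixes notation and explains where the exponents come from. Section~\ref{sec:main} states the theorems and outlines their proof, and Section~\ref{sec:tests} applies them to kernel tests. The proofs are in the appendix.

\subsection{Related literature}

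\emph{Bounds without spectral assumptions.} Huang, Austern and Orbanz \cite{HAO} extend the bound of \cite{HLDG} to polynomials of any degree, with the same exponent in degree two. They also adapt a construction of Senatov \cite{Sen} to prove a lower bound, which \cite{HO} transfers to U-statistics for $\nu\le3$. The matching upper bound in \cite{HO} concerns that particular example only. Cai and Hu \cite{CH} treat maxima of many degenerate U-statistics by Lindeberg's method. Choudhary and Kuchibhotla \cite{CK} prove anti-concentration bounds for the Gaussian quadratic form that adapt to its coefficients, and leave the corresponding Berry--Esseen bounds for future work. To our knowledge, $n^{-1/14}$ has remained the best rate that holds for all kernels.

\emph{Bounds that depend on eigenvalues.} For degenerate U-statistics, Yanushkevichiene \cite{Yan} obtains the rate $n^{-1/12}$. Her bound uses a moment of order $18/5$ and deteriorates as the largest eigenvalue shrinks (see the discussions in \cite{HLDG,HO}). Bentkus and G\"otze \cite{BG} obtain the rate $n^{-1}$ after an Edgeworth correction, with constants that depend on nine individual eigenvalues. In high dimensions every normalised eigenvalue may tend to zero, and for this reason Theorem~\ref{thm:rank} involves only a tail sum of the spectrum. Its rates have precedents in the central limit theorem for balls in Hilbert space. There the exponents $k/12$ arise in Senatov's examples \cite{Sen}, and six eigenvalues give $n^{-1/2}$ \cite{ZSU}. G\"otze and Tikhomirov \cite{GT} prove optimal bounds in the related problem of quadratic forms in scalar variables.

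\section{Setup and motivation}\label{sec:setup}

Expressions in $\nu$ are read as limits when $\nu=\infty$. We write $\|\cdot\|_\nu$ for the $L_\nu$ norm of a random variable and $|\cdot|$ for the Euclidean norm.

\subsection{Moment terms and the Gaussian counterpart}

The Hoeffding components of $u$ are
\[
g(x)=\E u(x,X_1)-D,\qquad h(x,x')=u(x,x')-g(x)-g(x')-D.
\]
As in \cite{HLDG}, let $M_{{\rm cond};\nu}=\|g(X_1)\|_\nu$, $M_{{\rm full};\nu}=\|u(X_1,X_2)-D\|_\nu$ and
\[
\Mmax=\max\{M_{{\rm full};\nu},\ \sqrt{n-1}\,M_{{\rm cond};\nu}\}.
\]
For $\nu=2$ these are denoted by $\sigma_{\rm cond}$, $\sigma_{\rm full}$ and $\smax$. We assume throughout that $n\ge2$ and $\smax>0$. Let $\lambda_1,\lambda_2,\dots$ be the non-zero eigenvalues of the integral operator with kernel $h$, ordered by decreasing modulus and padded with zeros. Define
\[
\tau_k=\Big(\sum_{j>k}\lambda_j^2\Big)^{1/2},\qquad
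\varepsilon_\nu=\Mmax\,n^{\frac1\nu-\frac12},\qquad
a=\min\Big\{\nu,\frac{\nu}{\nu-2}\Big\}\in[1,3].
\]
Thus $\tau_k$ is the Hilbert--Schmidt distance from $h$ to the operators of rank at most $k$, and $\tau_0^2=\sigma_{\rm full}^2-2\sigma_{\rm cond}^2$.

Let $(e_k)$ be an orthonormal basis of the centred functions in $L_2(R)$, and let $\eta_{ik}$ be i.i.d.\ standard Gaussians. The Gaussian counterpart of $D_n$ is
\begin{equation}\label{eq:U}
U_n=D+\frac2n\sum_{i=1}^n\sum_k\ip{g}{e_k}\eta_{ik}
+\frac1{n(n-1)}\sum_{i\ne j}\sum_{k,l}\ip{h}{e_k\otimes e_l}\eta_{ik}\eta_{jl}.
\end{equation}
The series converge in $L_2$, and the law of $U_n$ does not depend on the basis. Both $D_n$ and $U_n$ are linear in $u$, and
\begin{equation}\label{eq:L2}
\|U_n\|_2=\|D_n\|_2\le\|u(X_1,X_2)\|_2 .
\end{equation}
Our object of study is $\Delta_n=\sup_{t\in\R}|\P(D_n>t)-\P(U_n>t)|$.

This is the quantity bounded in the main theorem of \cite{HLDG}. That theorem assumes that $u$ is the $L_\nu$ limit of the partial sums $u^K$ of a series of rank-one kernels, and compares $\P(D_n>t)$ with $\lim_K\P(U_n^K>t)$. The variable $U_n^K$ has the law of \eqref{eq:U} for the kernel $u^K$, recentred to have mean $D$. By \eqref{eq:L2}, it converges in law to $U_n$. Moreover $U_n$ has no atoms, because given $(\eta_{ik})_{i\ge2}$ it is Gaussian with almost surely positive variance. Hence the limit equals $\P(U_n>t)$.

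\subsection{Sketch of intuition}

This subsection is heuristic and is not used in the proofs. A bound on the $\nu$-th moment allows an event of probability $1/n$ to change $n(D_n-D)$ by about $\varepsilon_\nu$. A sample contains a Poisson number of such events, so a Gaussian approximation need not be accurate at scales below $\varepsilon_\nu$. A chi-square variable with $k$ degrees of freedom puts mass of order $\varepsilon_\nu^{k/2}$ within $\varepsilon_\nu$ of its endpoint. This suggests an error of $\varepsilon_\nu^{k/2}$, in addition to the usual Berry--Esseen error $\varepsilon_\nu^a$.

For $\nu\le3$, Lindeberg's method with smoothing at scale $s$ gives the error $(\varepsilon_\nu/s)^\nu+s^{1/2}$, whose minimum is of order $\varepsilon_\nu^{\nu/(2\nu+1)}$. The first term ignores that a replacement matters only if the statistic is within $s$ of the threshold, which should happen with probability at most about $s^{1/2}$. Recovering this factor requires sharp anti-concentration for the \emph{non-Gaussian} statistic, down to the scale $\varepsilon_\nu$.

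\section{Main results}\label{sec:main}

\subsection{Result for the general case}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $u$, $R$, $d$, $n$ and all $\nu\in(2,\infty]$,
\[
\Delta_n\le C\Big(\frac{\varepsilon_\nu}{\smax}\Big)^{1/2}
=C\Big(\frac{\Mmax}{\smax}\Big)^{1/2}n^{-\frac{\nu-2}{4\nu}} .
\]
\end{theorem}

\begin{remark}
In this notation, the bound of \cite{HLDG} is $C(\varepsilon_\nu/\smax)^{\nu/(2\nu+1)}$. Theorem~\ref{thm:main} raises the power of the same quantity to $1/2$. It also removes the expansion assumption and the restriction $\nu\le3$.
\end{remark}

\subsection{The case of a spread-out spectrum}

\begin{theorem}\label{thm:rank}
There is an absolute constant $C$ such that, for all $u$, $R$, $d$, $n$, all $\nu\in(2,\infty]$ and all $k\in\{1,\dots,7\}$ with $\beta:=\varepsilon_\nu/\tau_{k-1}\le1$,
\[
\Delta_n\le C\,\beta^{\min\{k/2,\,a\}}\,\min\Big\{\log\frac e\beta,\ \frac1{|k/2-a|}\Big\}.
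\]
In particular, $\Delta_n\le C(M_{\max;3}/\tau_6)^3\,n^{-1/2}$ and $\Delta_n\le C(M_{\max;\infty}/\tau_2)\,n^{-1/2}$.
\end{theorem}

\begin{remark}
No eigenvalue has to be computed. By the Cauchy--Schwarz inequality, $\tau_k^2\ge\tau_0^2-(k\sum_j\lambda_j^4)^{1/2}$, and
$\sum_j\lambda_j^4=\E[h(X_1,X_2)h(X_2,X_3)h(X_3,X_4)h(X_4,X_1)]$.
If this expectation is at most $\tau_0^4/24$, then $\tau_6^2\ge\tau_0^2/2$.
\end{remark}

\subsection{Optimality}

\begin{theorem}\label{thm:lower}
Fix $\nu\in(2,\infty]$ and $k\ge1$. There are constants $c,C>0$, depending only on $\nu$ and $k$, such that the following hold.
\begin{enumerate}
\item[(i)] For all large $n$ there is a pair $(R,u)$ on $\R^{k+1}$ for which $\Mmax\le C\tau_{k-1}$ and $\Delta_n$ is at least $c$ times \eqref{eq:rate}.
\item[(ii)] Let $\nu<\infty$, and let $s_n\to0$ with $s_n\ge n^{1/\nu-1/2}$. For all large $n$ there is a pair $(R,u)$ for which $\varepsilon_\nu/\smax\le Cs_n$ and $\Delta_n\ge cs_n^{1/2}$.
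\end{enumerate}
\end{theorem}

Since $\tau_0\le\smax$, part (i) with $k=1$ shows that Theorem~\ref{thm:main} is sharp in $n$. For $\nu\le3$ this lower bound is due to \cite{HO}, and our examples are variants of theirs. Part (ii) shows that, for finite $\nu$, the power of the moment ratio is sharp too.

\begin{remark}
Two points about Theorem~\ref{thm:rank} are not settled here. We do not know whether the logarithm at $k=2a$ is necessary. Also, the bound draws no benefit from a dominant linear part, so in that regime Theorem~\ref{thm:main} or the classical Berry--Esseen bound can be better.
\end{remark}

\subsection{Proof overview}

We compare characteristic functions, in three steps.
\begin{enumerate}
\item[(i)] \textbf{Decay.} A block of observations already makes the characteristic function decay at the Gaussian rate, whatever the linear term is. We start from G\"otze's symmetrisation \cite{Got}. Convexity then replaces the data distribution by $k$ atoms, a device used in related forms in \cite{Ess,BG}. The key point is to choose the atoms and their masses adaptively, in the spirit of the sampling scheme of \cite{DRVW}. This avoids any loss from heavy tails or small eigenvalues.
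\item[(ii)] \textbf{Replacement.} As in \cite{Got,BG}, we split each Lindeberg remainder into terms that leave one block free, so that step (i) applies to it. For $\nu>3$ we also use the Gaussians already inserted as a source of smoothing, an idea that goes back to Bergstr\"om \cite{Ber}. We smooth only along the leading spectral directions, which keeps the bound free of the dimension.
\item[(iii)] \textbf{Inversion.} Esseen's smoothing inequality converts these estimates into Kolmogorov bounds.
\end{enumerate}

\section{Kernel-based testing in high dimensions}\label{sec:tests}

For a test that rejects when $D_n>t$, the quantity $\Delta_n$ bounds the error of using $\P(U_n>t)$ as its level or power. We consider the two tests studied in \cite{HLDG}.

Let $P,Q$ be distributions and let $\kappa$ be a measurable positive semi-definite kernel. The Maximum Mean Discrepancy (MMD) statistic corresponds to $R=Q\otimes P$ and
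\[
u((x,y),(x',y'))=\kappa(x,x')+\kappa(y,y')-\kappa(x,y')-\kappa(x',y).
\]

\begin{corollary}\label{cor:mmd}
If $\kappa(x,x)\le1$ for all $x$, then the MMD statistic satisfies
$\Delta_n\le C\big(\frac{1+nD}{n\smax^2}\big)^{1/4}$ for an absolute constant $C$.
\end{corollary}

The Kernelized Stein Discrepancy (KSD) statistic for the target $\mathcal N(0,I_d)$ corresponds to
$u(x,x')=\sum_{l=1}^d(\partial_{x_l}-x_l)(\partial_{x'_l}-x'_l)\kappa(x,x')$.

\begin{corollary}\label{cor:ksd}
Let $d\ge8$, $R=\mathcal N(\mathbf m,I_d)$ and $\kappa(x,x')=\exp(-|x-x'|^2/(2\ell))$. Suppose that $d/\ell$, $|\mathbf m|$ and $n|\mathbf m|^2/d$ are all at most $B$. Then the KSD statistic satisfies $\Delta_n\le C_Bn^{-1/2}$, where $C_B$ depends only on $B$.
\end{corollary}

With a bandwidth of order $d$, this covers the null hypothesis in every dimension $d\ge8$. It also covers mean-shifts of constant size when $d=\Omega(n)$, for which \cite{HLDG} gives $n^{-1/14}$.

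\appendix
\bigskip\noindent
Appendix~\ref{app:tools} lists the standard tools that we use. Appendix~\ref{app:main} proves Theorem~\ref{thm:main}, Appendix~\ref{app:rest} proves Theorems~\ref{thm:rank} and~\ref{thm:lower}, and Appendix~\ref{app:tests} proves the corollaries. Unless stated otherwise, $c$ and $C$ are positive absolute constants that may change from line to line. In particular, they do not depend on $\nu$. The characteristic function of $F$ is denoted by $\varphi_F$.

\section{Auxiliary tools}\label{app:tools}

The first lemma combines Esseen's smoothing inequality with his bound on the concentration function \cite[Chapter V, Theorem 1, and Chapter III, Lemma 3]{Pet}.

\begin{lemma}\label{lem:smooth}
For real random variables $F,G$ and every $T>0$,
\[
\sup_x|\P(F>x)-\P(G>x)|\le C\int_0^T\frac{|\varphi_F(t)-\varphi_G(t)|}{t}\,dt+\frac CT\int_0^T|\varphi_G(t)|\,dt .
\]
\end{lemma}

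\begin{lemma}\label{lem:mom}
Let $p\in[2,3]$. Let $Y$ and $Z$ be centred random vectors with the same covariance, where $Z$ is Gaussian.
\begin{enumerate}
\item[(i)] For independent centred real $\xi_j$, we have $\E|\sum_j\xi_j|^p\le C(\sum_j\E\xi_j^2)^{p/2}+C\sum_j\E|\xi_j|^p$.
\item[(ii)] For every vector $v$, we have $\E|\ip vZ|^p\le2\,\E|\ip vY|^p$.
\item[(iii)] For every seminorm $\alpha$, we have $\|\alpha(Z)\|_5\le C\|\alpha(Z)\|_2$.
\end{enumerate}
\end{lemma}

Part (i) is Rosenthal's inequality \cite{Ros}, and part (iii) is \cite[Corollary 3.2]{LT}. Part (ii) follows from $\E|\ip vZ|^p\le2(\E\ip vY^2)^{p/2}$.

Finally, for any measure $\mu$, any $x>0$ and any $\nu\in(2,\infty]$,
\begin{equation}\label{eq:tail}
\|\phi\|_{L_\nu(\mu)}\le x^{2/\nu}\quad\Longrightarrow\quad\int_{\{|\phi|>1\}}\phi^2\,d\mu\le x^2 .
\end{equation}
Indeed, $\phi^2\le|\phi|^\nu$ on the domain of integration, and this domain is null if $\nu=\infty$.

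\section{Proof of the main result}\label{app:main}

\subsection{Auxiliary lemmas}

Fix $n\ge40$ and $\nu\in(2,\infty]$. Let $Y_1,Y_2,\dots$ be i.i.d.\ centred vectors in $\R^K$ that take finitely many values and have covariance $I/n$. Let $Z_1,Z_2,\dots$ be i.i.d.\ $\mathcal N(0,I/n)$. For $b\in\R^K$, a symmetric matrix $H$ and any number $N$ of arguments, put
\[
f_{b,H}(y_1,\dots,y_N)=\sum_j\ip b{y_j}+\sum_{j<l}\ip{y_j}{Hy_l}.
\]
We abbreviate $f=f_{b,H}$. In the two lemmas below, $\lambda_j$ and $\tau_k$ refer to the spectrum of $H$. We call $(b,H)$ \emph{$\delta$-small} if
\begin{equation}\label{eq:small}
\|\ip b{Y_1}\|_\nu\le\delta n^{-1/\nu},\qquad\|\ip{Y_1}{HY_2}\|_\nu\le\delta n^{-1/2-1/\nu}.
\end{equation}
Since $|Hy|^2=n\E\ip{Y_2}{Hy}^2$, Jensen's inequality then gives $\|\,|HY_1|\,\|_\nu\le\delta n^{-1/\nu}$.

Let $m=\lfloor n/40\rfloor\ge n/80$, and define
\[
\omega_Y=\sup_{v\in\R^K}\big|\E\exp\big(\ii f_{v,H}(Y_1,\dots,Y_{2m})\big)\big| .
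\]
Define $\omega_Z$ in the same way, and let $\omega=\max\{\omega_Y,\omega_Z\}$.

Consider a finite family $W=(W_j)$ of independent vectors. A \emph{block} is a set of $2m$ of them that are all copies of $Y_1$ or all copies of $Z_1$. Let $\Lambda$ be a real linear function of $W$, and let $\Psi$ be an integrable function of the vectors outside some block. As a function of that block, $f(W)+\Lambda(W)$ is a constant plus some $f_{v,H}$. Integrating over the block first gives
\begin{equation}\label{eq:block}
\big|\E\big[\Psi\,e^{\ii f(W)+\ii\Lambda(W)}\big]\big|\le\omega\,\E|\Psi| .
\end{equation}
For the same reason, $|\E e^{\ii f(Y_1,\dots,Y_n)}|\le\omega_Y$ and $|\E e^{\ii f(Z_1,\dots,Z_n)}|\le\omega_Z$.

\begin{lemma}[Decay]\label{lem:decay}
There is an absolute constant $c_*\in(0,1/4]$ with the following property. If $1\le k\le11$ and $\tau_{k-1}>0$, then
\[
\omega_Z^2\le\frac C{\tau_0\tau_1\cdots\tau_{k-1}} .
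\]
The same bound holds for $\omega_Y^2$ if $(b,H)$ is $\delta$-small with $\delta\le c_*\tau_{k-1}^{2/\nu}$.
\end{lemma}

\begin{lemma}[Replacement]\label{lem:replace}
If $(b,H)$ is $\delta$-small with $\delta\le1/2$, then
\[
\big|\E e^{\ii f(Y_1,\dots,Y_n)}-\E e^{\ii f(Z_1,\dots,Z_n)}\big|\le C\delta^a(1+\tau_{10}^2)\,\omega .
\]
\end{lemma}

\subsection{Proof body of Theorem~\ref{thm:main}}\label{app:body}

Since $\varepsilon_\nu/\smax\ge n^{-1/2}$, we may assume that $n\ge40$. We prove the bound with any finite number $\varepsilon\ge\varepsilon_\nu$ in place of $\varepsilon_\nu$.

\emph{Step 1: reduction to a finite sample space.} The same reduction is used in \cite{CH}. Take increasing finite $\sigma$-fields $\mathcal F_N$ that generate the Borel sets of $\R^d$, and let $u_N=\E[u\mid\mathcal F_N\otimes\mathcal F_N]$. The Hoeffding components of $u_N$ are conditional expectations of $g$ and $h$, so passing to $u_N$ does not increase $\Mmax$. As $u_N\to u$ in $L_2$, the quantities $\smax$ and $\tau_k$ converge. By \eqref{eq:L2}, so do $D_n$ and $U_n$. The Kolmogorov distance is lower semicontinuous under weak convergence, so it suffices to treat $u_N$. We may therefore assume that the sample space is finite, with basis $e_1,\dots,e_K$ in \eqref{eq:U}.

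Put $Y_j=n^{-1/2}(e_k(X_j))_{k\le K}$, $b_k=\frac{n-1}{\sqrt n}\ip g{e_k}$ and $H_{kl}=\ip h{e_k\otimes e_l}$. Then $\ip b{Y_1}=\frac{n-1}ng(X_1)$ and $\ip{Y_1}{HY_2}=h(X_1,X_2)/n$. Hence
\[
F:=\tfrac{n-1}2(D_n-D)=f(Y_1,\dots,Y_n),\qquad
G:=\tfrac{n-1}2(U_n-D)\overset{d}{=}f(Z_1,\dots,Z_n).
\]
The matrix $H$ has the same non-zero eigenvalues as $h$. Since $\|h(X_1,X_2)\|_\nu\le3M_{{\rm full};\nu}$, the pair $(tb,tH)$ is $3t\varepsilon$-small for every $t>0$.

\emph{Step 2: comparison of characteristic functions.} Let $c_1=c_*/3$ and $0<t\le c_1/\varepsilon$. Apply Lemma~\ref{lem:decay} to $(tb,tH)$ with the largest $k\le11$ for which $t\tau_{k-1}\ge1$. If there is no such $k$, use $\omega\le1$. In either case, this pair has
\[
\omega\le C\prod_{j=0}^{10}\max\{1,t\tau_j\}^{-1/2}.
\]
The four factors with $7\le j\le10$ have product at most $2/(1+t^2\tau_{10}^2)$. Lemma~\ref{lem:replace} therefore gives
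\begin{equation}\label{eq:cf}
|\varphi_F(t)-\varphi_G(t)|\le C(t\varepsilon)^a\prod_{j=0}^6\max\{1,t\tau_j\}^{-1/2}\qquad\text{for }0<t\le c_1/\varepsilon .
\end{equation}

\emph{Step 3: the Gaussian form.} We have $|b|^2+\tau_0^2\ge\sigma_{\rm full}^2+(n-4)\sigma_{\rm cond}^2\ge\smax^2/2$. Rescale $u$ so that $|b|^2+\tau_0^2=1$. It remains to prove $\Delta_n\le C\varepsilon^{1/2}$, and we may assume that $\varepsilon\le1$.

The next estimate is of the type proved in \cite{CK}. The sum $S=\sum_{j\le n}Z_j$ is a standard Gaussian vector independent of $(Z_j-S/n)_{j\le n}$, and
\[
f(Z_1,\dots,Z_n)=\ip bS+\frac{n-1}{2n}\ip S{HS}-\frac12\sum_j\ip{Z_j-S/n}{H(Z_j-S/n)} .
\]
For a standard Gaussian $\xi$, we have $|\E e^{\ii(x\xi+y\xi^2/2)}|=(1+y^2)^{-1/4}\exp(-\frac{x^2}{2(1+y^2)})$. Diagonalising $H$ gives
\[
|\varphi_G(t)|\le\Big(1+\frac{t^2\tau_0^2}4\Big)^{-1/4}\exp\Big(-\frac{t^2|b|^2}{2(1+t^2\tau_0^2)}\Big).
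\]
Here $t^2|b|^2/(1+t^2\tau_0^2)\ge\frac12\min\{t^2,\tau_0^{-2}\}-1$. So $|\varphi_G(t)|\le Ce^{-t^2/4}$ if $t\tau_0\le1$. Otherwise, $|\varphi_G(t)|\le C(t\tau_0)^{-1/2}e^{-1/(4\tau_0^2)}\le C(\tau_0/t)^{1/2}$.

\emph{Step 4: inversion.} Take $T=c_1\max\{\varepsilon^{-1/2},\tau_0/\varepsilon\}\le c_1/\varepsilon$. In \eqref{eq:cf}, use $(t\varepsilon)^a\le t\varepsilon$ and keep only the factor with $j=0$. Lemma~\ref{lem:smooth} and Step 3 yield
\[
\Delta_n\le C\varepsilon\min\Big\{T,\sqrt{T/\tau_0}\Big\}+\frac CT+C\sqrt{\frac{\tau_0}T}\le C\varepsilon^{1/2}.
\]
This proves the theorem. \qed

\subsection{Proof of Lemma~\ref{lem:decay}}

\emph{Proof overview.} Symmetrisation bounds $\omega_Y^2$ by a convex functional of a L\'evy measure. We replace this measure by a random measure with $k$ atoms whose images under $H$ are well separated. The functional then becomes a sum over $\Z^k$, which we estimate box by box.

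\medskip
\emph{Step 1: symmetrisation.} Let $W_1,\dots,W_{2m}$ be a block, and let $\chi$ be the characteristic function of $W_1$. Let $S_1$ and $S_2$ be the sums of its two halves. Then $f_{v,H}(W)=f_1+f_2+\ip{S_1}{HS_2}$, where $f_j$ depends only on the $j$-th half. Mark an independent copy of the second half by a prime, and put $\tilde S=S_2-S_2'$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sym}
|\E e^{\ii f_{v,H}(W)}|^2\le\E\big|\E[e^{\ii f_2+\ii\ip{S_1}{HS_2}}\mid S_1]\big|^2
=\E\big[e^{\ii(f_2-f_2')}\chi(H\tilde S)^m\big]\le\E|\chi(H\tilde S)|^m .
\end{equation}
For a Gaussian block, the right side equals $\prod_j(1+2m^2\lambda_j^2/n^2)^{-1/2}$. Expanding the product gives
\[
\prod_j(1+2m^2\lambda_j^2/n^2)\ge c\sum_{j_1,\dots,j_k\text{ distinct}}\lambda_{j_1}^2\cdots\lambda_{j_k}^2\ge c\,\tau_0^2\cdots\tau_{k-1}^2,
\]
where the last step sums over $j_k,j_{k-1},\dots,j_1$ in turn. This proves the bound on $\omega_Z$.

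Now let $\chi$ be the characteristic function of $Y_1$. Let $\mu$ be $n/2$ times the law of $Y_1-Y_2$, so that $\int yy^\top d\mu=I$. Put $\mu_0=\mu/80$ and $\psi(v)=\int(1-\cos\ip vy)\,\mu_0(dy)$. Since $|\chi|^2=1-160\psi/n$ and $m\ge n/80$, we have $|\chi|^{2m}\le|\chi|^m\le e^{-\psi}$.

For a finite measure $\pi$, let $S_\pi$ be the symmetric compound Poisson vector with characteristic function $v\mapsto\exp(-\int(1-\cos\ip vy)\,\pi(dy))$. Let $S_*$ be a copy of $S_{\mu_0}$ that is independent of everything else, and define
\[
J(\pi):=\E e^{\ii\ip{S_*}{HS_\pi}}=\E e^{-\psi(HS_\pi)}=\E\exp\Big(-\int(1-\cos\ip{HS_*}y)\,\pi(dy)\Big).
\]
The last expression shows that $J$ is convex and decreasing in $\pi$. By \eqref{eq:sym},
\begin{equation}\label{eq:J}
\omega_Y^2\le\E e^{-\psi(H\tilde S)}=\E e^{\ii\ip{S_*}{H\tilde S}}=\E|\chi(HS_*)|^{2m}\le J(\mu_0).
\end{equation}

\emph{Step 2: choice of $k$ atoms.} Write $\tau=\tau_{k-1}$ and $\|v\|_*=\|\ip v\cdot\|_{L_\nu(\mu)}$. Then $\|v\|_*\le2n^{1/\nu}\|\ip v{Y_1}\|_\nu$, so \eqref{eq:small} gives $\E\|HY_1\|_*^2\le4\delta^2/n$. Also, the function $y\mapsto|Hy|$ has $L_\nu(\mu)$ norm at most $2\delta\le(\tau/2)^{2/\nu}$. These facts and \eqref{eq:tail} give
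\begin{equation}\label{eq:mu}
\int\|Hy\|_*^2\,d\mu\le8\delta^2,\qquad\int_{\{|Hy|>1\}}|Hy|^2\,d\mu\le\frac{\tau^2}4 .
\end{equation}

We draw points $y_1,\dots,y_k$ successively. Let $P_l$ be the orthogonal projection onto $\{Hy_1,\dots,Hy_l\}^\perp$, with $P_0=I$. Let $s_l$ be the Hilbert--Schmidt norm of $P_lH$. Then $\int|P_lHy|^2d\mu=s_l^2$, and $s_l\ge\tau_l$ because $H-P_lH$ has rank at most $l$. Given $y_1,\dots,y_{j-1}$, define
\[
w_j(y)=\frac{\|Hy\|_*^2}{9\delta^2}+\sum_{l=0}^{j-1}\frac{|P_lHy|^2}{s_l^2},\qquad
\mathcal G_j=\Big\{y:\ 0<|Hy|\le1,\ \ \frac{|P_{j-1}Hy|^2}{s_{j-1}^2}\ge\frac{w_j(y)}{4(k+1)}\Big\}.
\]
By \eqref{eq:mu}, we have $\int w_j\,d\mu\le k+1$ and
\[
\int_{\mathcal G_j}w_j\,d\mu\ge\int_{\mathcal G_j}\frac{|P_{j-1}Hy|^2}{s_{j-1}^2}\,d\mu\ge1-\frac14-\frac14=\frac12 .
\]
Draw $y_j$ from the probability measure proportional to $\mathbf 1_{\mathcal G_j}w_j\,d\mu$, and put $L_j=w_j(y_j)^{-1/2}$. The point mass of size $L_j^2$ at $y_j$ has conditional expectation at most $2\mu$. So the random measure $\pi$ that gives mass $L_j^2/(160k)$ to each $y_j$ satisfies $\E\pi\le\mu_0$. By \eqref{eq:J} and Jensen's inequality,
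\[
\omega_Y^2\le J(\mu_0)\le J(\E\pi)\le\E J(\pi).
\]
It suffices to show that $J(\pi)\le C/(\tau_0\cdots\tau_{k-1})$ for every outcome of the draws. We fix one outcome from now on.

\emph{Step 3: a quadratic lower bound on $\psi$.} By construction, the vectors $v_j=L_jHy_j$ satisfy
\begin{equation}\label{eq:vj}
\|v_j\|_*\le3\delta,\qquad|P_lv_j|\le s_l\ \text{ for }l<j,\qquad|P_{j-1}v_j|\ge c\,s_{j-1}.
\end{equation}
Let $q_1,\dots,q_k$ be their Gram--Schmidt orthonormalisation, so that $q_l$ lies in the range of $P_{l-1}$. By \eqref{eq:vj}, the matrix $A_{lj}=\ip{q_l}{v_j}/s_{l-1}$ is upper triangular, has entries in $[-1,1]$, and has diagonal entries at least $c$. As $k\le11$, its inverse has bounded norm. Hence there is an absolute constant $c_2\in(0,1]$, not depending on $c_*$, such that $v=\sum_j\xi_jv_j$ satisfies
\[
|v|^2=\sum_ls_{l-1}^2(A\xi)_l^2\ge c_2^2\tau^2|\xi|_\infty^2\qquad\text{for all }\xi\in\R^k .
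\]
Fix $c_*=c_2/66$. If $0<|\xi|_\infty\le1$, then
\[
\|v\|_*\le33\delta|\xi|_\infty\le\tfrac12c_2|\xi|_\infty\tau^{2/\nu}\le\big(\tfrac12c_2|\xi|_\infty\tau\big)^{2/\nu}\le(|v|/2)^{2/\nu}.
\]
By \eqref{eq:tail}, the set $\{y:|\ip vy|\le1\}$ carries at least three quarters of $\int\ip vy^2d\mu=|v|^2$. Since $1-\cos x\ge x^2/3$ for $|x|\le1$, we obtain
\begin{equation}\label{eq:psi}
\psi(v)\ge c|v|^2\qquad\text{for all }v=\sum\nolimits_j\xi_jv_j\text{ with }|\xi|_\infty\le1 .
\end{equation}

\emph{Step 4: the lattice sum.} We have $S_\pi\overset d=\sum_jN_jy_j$ with independent $N_j$, where $N_j$ is the difference of two independent Poisson variables of mean $L_j^2/(320k)$. Let $p_j$ be the mass function of $N_j$, and put $v(x)=\sum_jx_jHy_j$. Then
\[
J(\pi)=\sum_{x\in\Z^k}p_1(x_1)\cdots p_k(x_k)\,e^{-\psi(v(x))}.
\]
Partition the $j$-th copy of $\Z$ into intervals $\mathcal I$ of $\lceil L_j\rceil$ integers. This partitions $\Z^k$ into boxes. Fourier inversion gives $\max p_j\le C/L_j$. Moreover, $p_j$ is a convolution of log-concave sequences, so it is unimodal and has total variation $2\max p_j$. Its maximum on an interval is at most its average there plus its variation there. Therefore
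\begin{equation}\label{eq:boxes}
\sum_{\mathcal I}\max_{\mathcal I}p_j\le\frac1{L_j}+2\max p_j\le\frac C{L_j}.
\end{equation}

In a given box, let $x^0$ minimise $\psi(v(x))$. The function $\sqrt{\psi(v)}=2^{-1/2}\|e^{\ii\ip v\cdot}-1\|_{L_2(\mu_0)}$ is even and subadditive. Every $x$ in the box has $|x_j-x_j^0|\le L_j$ for all $j$, so \eqref{eq:psi} gives
\[
4\psi(v(x))\ge\psi(v(x-x^0))\ge c|v(x-x^0)|^2 .
\]
It follows that
\[
\sum_{x\in\text{box}}e^{-\psi(v(x))}\le\sum_{x\in\Z^k}e^{-c|v(x)|^2}\le\prod_{j=1}^k\Big(1+\frac C{|P_{j-1}Hy_j|}\Big)\le C\prod_{j=1}^k\frac{L_j}{\tau_{j-1}} .
\]
For the second inequality, write $|v(x)|^2=\sum_l(\sum_{j\ge l}x_j\ip{q_l}{Hy_j})^2$. Then sum over $x_1,x_2,\dots$ in turn, using $\sum_{x\in\Z}e^{-c(rx+r')^2}\le1+C/r$ for $r>0$ and $r'\in\R$. The third inequality uses $|P_{j-1}Hy_j|\le1$ and \eqref{eq:vj}. Combining this bound with \eqref{eq:boxes} gives $J(\pi)\le C/(\tau_0\cdots\tau_{k-1})$. \qed

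\subsection{Proof of Lemma~\ref{lem:replace}}

\emph{Proof overview.} We bound each Lindeberg remainder in two ways, and \eqref{eq:block} supplies the factor $\omega$ in both. The first bound suffices for $\nu\le3$. The second comes from a Gaussian change of variables and improves as more Gaussians are inserted. For $\nu>3$ we switch from the first bound to the second at a time that depends on the vector being replaced.

\medskip
\emph{Step 1: telescoping.} For $0\le q\le n-1$, let $W$ consist of $q$ copies of $Z_1$ and $n-1-q$ copies of $Y_1$, all independent. Put $V=b+H\sum_jW_j$, so that $f(W,y)=f(W)+\ip Vy$. Define
\[
\Phi_q(y)=\E e^{\ii f(W)+\ii\ip Vy},\qquad
\mathcal R_q(y)=\E\Big[e^{\ii f(W)}\Big(e^{\ii\ip Vy}-1-\ii\ip Vy+\tfrac12\ip Vy^2\Big)\Big].
\]
The function $\Phi_q-\mathcal R_q$ is a polynomial of degree two, so it has the same mean at $Y_1$ and at $Z_1$. Since $f$ is symmetric in its arguments, the difference in the lemma equals $\sum_q(\E\Phi_q(Y_1)-\E\Phi_q(Z_1))$. Its modulus is therefore at most
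\begin{equation}\label{eq:tele}
\E\sum_q|\mathcal R_q(Y_1)|+\E\sum_q|\mathcal R_q(Z_1)| .
\end{equation}

Reserve $r=\lceil q/2\rceil$ of the Gaussian vectors in $W$. At least $(n-2)/2$ vectors remain, and at least $(n-2)/4\ge8m$ of them have the same law. From these choose four disjoint blocks, with sums $S_1,\dots,S_4$. Write $V=V_0+\dots+V_4$, where $V_l=HS_l$ for $l\ge1$ and $V_0$ depends on none of the four blocks.

\emph{Step 2: the first bound.} Let $p=\min\{\nu,3\}$ and define the seminorm
\[
\alpha(y)=|\ip by|+\sqrt n\,\|\ip{Y_1}{Hy}\|_p\ \ge\ |\ip by|+|Hy| .
\]
By \eqref{eq:small} and Lemma~\ref{lem:mom}(ii),
\begin{equation}\label{eq:alpha}
\|\alpha(Y_1)\|_\nu\le2\delta n^{-1/\nu},\qquad\|\alpha(Z_1)\|_p\le C\delta n^{-1/\nu}.
\end{equation}
Put $x_l=\ip{V_l}y$ and $x=\sum_lx_l$. Taylor's formula gives
\begin{align*}
e^{\ii x}-1-\ii x+\tfrac12x^2&=-x^2\int_0^1(1-\theta)(e^{\ii\theta x}-1)\,d\theta\\
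&=-\sum_{j,j',l=0}^4\int_0^1(1-\theta)\,x_jx_{j'}(e^{\ii\theta x_l}-1)\,e^{\ii\theta\sum_{l'<l}x_{l'}}\,d\theta .
\end{align*}
Each factor $x_jx_{j'}(e^{\ii\theta x_l}-1)$ leaves at least one block free, and its modulus is at most $2|x_jx_{j'}||x_l|^{p-2}$. By \eqref{eq:block} and Lemma~\ref{lem:mom}(i)--(ii),
\begin{equation}\label{eq:first}
|\mathcal R_q(y)|\le C\omega\sum_l\E|x_l|^p\le C\omega\,\alpha(y)^p .
\end{equation}
If $\nu\le3$, then $p=a=\nu$, and \eqref{eq:tele}--\eqref{eq:first} prove the lemma. From now on let $\nu>3$. Then $p=3$, $a=\nu/(\nu-2)$ and
\begin{equation}\label{eq:holder}
\frac a\nu+\frac{3-a}2=1 .
\end{equation}

\emph{Step 3: the leading directions.} Let $\Sigma=bb^\top+H^2$, and let $\Pi$ be the spectral projection of $\Sigma$ onto $(1,\infty)$. Let $\Sigma_1$ be the matrix obtained by capping the eigenvalues of $\Sigma$ at $1$. For $y\in\R^K$, put $z=\Pi y$ and
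\[
\gamma(y)^2=\ip y{\Sigma_1y}=|z|^2+\ip b{y-z}^2+|H(y-z)|^2,\qquad
\rho(y)=n\,\E|\ip{Y_1}{H(y-z)}|^3 .
\]
Both $\gamma(y)^2$ and $|Hz|^2$ are at most $\ip y{\Sigma y}\le\alpha(y)^2$. Moreover,
\begin{equation}\label{eq:Gamma}
\Gamma:=n\E\gamma(Y_1)^2=\operatorname{Tr}\Sigma_1\le11+\tau_{10}^2 .
\end{equation}
To see this, use $\Sigma_1\preceq I$ on the span of $b$ and the ten leading eigenvectors of $H$, and use $\Sigma_1\preceq\Sigma$ on the orthogonal complement. We also note that $\|H\|_{\rm op}\le n\|\ip{Y_1}{HY_2}\|_2\le\sqrt n$.

\emph{Step 4: the second bound.} Fix $y$, and drop it from the notation for $\alpha,\gamma,\rho$. Suppose that $r\ge1$. Let $B$ be the sum of the reserved Gaussians, so that $B\sim\mathcal N(0,sI)$ with $s=r/n$. For $\theta\in[0,1]$, put $\Theta=f(W)+\theta\ip Vy$.

For $w\in\R$, shift each reserved Gaussian by $-wz/r$. This turns $V$ into $V-wHz$, and it turns $f(W)$ into
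\[
f(W)-w\ip Vz+\frac wr\ip B{Hz}+\frac{w^2}2\Big(1-\frac1r\Big)\ip z{Hz}.
\]
Expectations are unchanged if we also multiply by the Gaussian density ratio $\exp(w\ip Bz/s-w^2|z|^2/(2s))$. Hence
\[
\Phi_q((\theta+w)y)=\E\big[e^{\ii\Theta}e^{wL+w^2\zeta/2}\big],
\]
where
\begin{align*}
L&=\ii\ip V{y-z}+\frac\ii r\ip B{Hz}-\ii\theta\ip{Hy}z+\frac1s\ip Bz,\\
\zeta&=\ii\Big(1-\frac1r\Big)\ip z{Hz}-2\ii\ip{Hy}z-\frac{|z|^2}s .
\end{align*}
As $L$ has all exponential moments, we may differentiate three times at $w=0$ to get
\[
\frac{d^3}{d\theta^3}\Phi_q(\theta y)=\E\big[e^{\ii\Theta}(L^3+3\zeta L)\big].
\]

Write $L=L^{(0)}+\dots+L^{(4)}$, where $L^{(l)}=\ii\ip{V_l}{y-z}$ for $l\ge1$. Then $L^{(0)}$ depends on none of the four blocks. Put $A=\gamma s^{-1/2}+\alpha\gamma$. The Gaussian variables $\ip Bz/s$ and $\ip B{Hz}/r$ have standard deviations $|z|s^{-1/2}\le A$ and $|Hz|/\sqrt{nr}\le|z|\le A$. In addition, $|\ip{Hy}z|$, $|\ip b{y-z}|$ and $|H(y-z)|$ are all at most $A$. With Lemma~\ref{lem:mom}(i)--(ii), this gives
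\[
\E|L^{(l)}|\le CA,\qquad\E|L^{(l)}|^3\le C(A^3+\rho),\qquad|\zeta|\le3\alpha\gamma+A^2 .
\]
A product of at most three of the $L^{(l)}$ leaves a block free. By \eqref{eq:block}, the third derivative above is at most $C\omega(A^3+\alpha\gamma A+\rho)$ in modulus. Since $\mathcal R_q(y)$ is the remainder of the second-order Taylor expansion of $\theta\mapsto\Phi_q(\theta y)$, we conclude that
\begin{equation}\label{eq:second}
|\mathcal R_q(y)|\le C\omega\big(\gamma^3s^{-3/2}+\alpha\gamma^2s^{-1/2}+\alpha^2\gamma^2+\alpha^3\gamma^3+\rho\big).
\end{equation}

\emph{Step 5: summation over $q$.} We claim that
\begin{equation}\label{eq:sum}
\sum_q|\mathcal R_q(y)|\le C\omega\big(n\alpha\gamma^2+n\alpha^3\min\{1,\gamma^2\}+\alpha^3+n\rho\big).
\end{equation}
If $\gamma>1$, this follows from \eqref{eq:first}. If $\gamma=0$, then $\Sigma y=0$ and all the remainders vanish. Otherwise let $r_0=n\gamma^2/\alpha^2$, and note that each value of $r$ arises from at most two values of $q$. By \eqref{eq:first}, the terms with $r\le r_0+1$ contribute at most $C\omega(n\alpha\gamma^2+\alpha^3)$. For the other terms we use \eqref{eq:second}, together with
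\[
\sum_{r>r_0+1}\gamma^3(n/r)^{3/2}\le2n\alpha\gamma^2,\qquad
\sum_{r=1}^n(n/r)^{1/2}\le2n,\qquad
\alpha^2\gamma^2+\alpha^3\gamma^3\le\alpha\gamma^2+2\alpha^3\gamma^2 .
\]
This proves \eqref{eq:sum}.

\emph{Step 6: expectations.} We show that each of the four terms in the bracket of \eqref{eq:sum} has mean at most $C\delta^a(1+\Gamma)$, both at $y=Y_1$ and at $y=Z_1$. By \eqref{eq:tele} and \eqref{eq:Gamma}, this will finish the proof.

First let $y=Y_1$. Using $\gamma\le\alpha$, H\"older's inequality, \eqref{eq:alpha} and \eqref{eq:holder}, we get
\[
n\E[\alpha\gamma^2]\le n\E[\alpha^a\gamma^{3-a}]\le n\|\alpha\|_\nu^a\|\gamma\|_2^{3-a}\le(2\delta)^a\Gamma^{(3-a)/2}.
\]
Next, $\alpha^3\min\{1,\gamma^2\}\le\alpha\gamma^2+\alpha^3\mathbf 1_{\{\alpha>1\}}$. The quantity $n\E[\alpha^3\mathbf 1_{\{\alpha>1\}}]$ is at most $(2\delta)^\nu\le(2\delta)^a$ if $\nu<\infty$, and it vanishes if $\nu=\infty$. Also, $\E\alpha^3\le(2\delta)^3$.

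For the last term, put $\xi=\ip{Y_1}{H(I-\Pi)Y_2}$. Then $\|\xi\|_2\le\Gamma^{1/2}/n$. Since $|\xi|\le|\ip{Y_1}{HY_2}|+\alpha(Y_1)\alpha(Y_2)$, we also have $\|\xi\|_\nu\le3\delta n^{-2/\nu}$. By \eqref{eq:holder},
\[
n\E\rho(Y_1)=n^2\E|\xi|^3\le n^2\|\xi\|_\nu^a\|\xi\|_2^{3-a}\le(3\delta)^a\Gamma^{(3-a)/2}.
\]

Now let $y=Z_1$. Lemma~\ref{lem:mom}(iii) and \eqref{eq:alpha} give $\|\alpha\|_5\le C\delta n^{-1/\nu}$ and $\|\gamma\|_5\le C(\Gamma/n)^{1/2}$. By H\"older's inequality and \eqref{eq:holder},
\[
n\E[\alpha\gamma^2]\le n\E[\alpha^a\gamma^{3-a}]\le C\delta^a\Gamma^{(3-a)/2},\qquad
n\E[\alpha^3\gamma^2]\le C\delta^3\Gamma,\qquad\E\alpha^3\le C\delta^3 .
\]
Finally, $\E\rho(Z_1)\le2\E\rho(Y_1)$ by Lemma~\ref{lem:mom}(ii). As $1\le a\le3$ and $\delta\le1/2$, all of these bounds are at most $C\delta^a(1+\Gamma)$. \qed

\section{Proofs for the remaining results in Section~\ref{sec:main}}\label{app:rest}

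\subsection{Proof of Theorem~\ref{thm:rank}}

The bound is trivial when $\beta$ is bounded below, and $\beta\ge n^{-1/2}$. We may therefore assume that $\beta<c_1$ and $n\ge40$, and use Steps 1 and 2 of Appendix~\ref{app:body}. Rescale $u$ so that $\tau_{k-1}=1$ and $\varepsilon=\beta$.

Let $T=(c_1/\beta)^a\ge c_1/\beta$. Since $a(1-2/\nu)\le1$, every $0<t\le T$ satisfies $3t\beta\le c_*t^{2/\nu}$. For these $t$, Lemma~\ref{lem:decay} applied to $(tb,tH)$ gives
\[
|\varphi_F(t)|+|\varphi_G(t)|\le C\max\{1,t\}^{-k/2}.
\]
In Lemma~\ref{lem:smooth}, we bound $|\varphi_F-\varphi_G|$ by \eqref{eq:cf} for $t\le c_1/\beta$ and by the last display for larger $t$. This yields
\[
\Delta_n\le C\beta^a\int_0^{c_1/\beta}\frac{t^{a-1}\,dt}{\max\{1,t\}^{k/2}}+C\beta^{k/2}+\frac CT\int_0^T\frac{dt}{\max\{1,t\}^{k/2}} .
\]
Put $r=\beta^a\int_1^{e/\beta}t^{a-k/2-1}dt$. Restricting the integral to $[1,e]$ and to $[1/\beta,e/\beta]$ shows that $r\ge c\max\{\beta^a,\beta^{k/2}\}$. So the first two terms are at most $Cr$.

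The third term is at most $C\beta^{a/2}\le C\beta^{1/2}$ if $k=1$, at most $C\beta^a\log(e/\beta)$ if $k=2$, and at most $C\beta^a$ if $k\ge3$. Because $a\ge1$, it is at most $Cr$ in each case. Finally,
\[
r\le C\beta^{\min\{k/2,a\}}\min\{\log(e/\beta),\ |k/2-a|^{-1}\}.
\]
The two special cases are $(\nu,k)=(3,7)$ and $(\nu,k)=(\infty,3)$. They are trivial if $\beta>1$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

In this proof, constants may depend on $\nu$ and $k$. Let $X=(\zeta,\chi)\in\R^k\times\R$ have independent centred components. The vector $\zeta$ is either standard Gaussian or uniform on $\{-1,1\}^k$. Take
\[
u\big((\zeta,\chi),(\zeta',\chi')\big)=\ip\zeta{\zeta'}+\tfrac n{n-1}(\chi+\chi').
\]
Then $\tau_{k-1}=1\le\smax$ and $\Mmax\le C(\|\ip\zeta{\zeta'}\|_\nu+\sqrt n\|\chi\|_\nu)$. With $F$ and $G$ as in Appendix~\ref{app:body},
\[
F=A_n+\sum_{j=1}^n\chi_j,\qquad A_n=\frac1n\sum_{j<l}\ip{\zeta_j}{\zeta_l},\qquad
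G\overset d=\frac{(n-1)Q-Q'}{2n}+\sqrt n\,\|\chi\|_2\,N .
\]
Here $N$ is standard Gaussian, $Q$ and $Q'$ are chi-square with $k$ and $k(n-1)$ degrees of freedom, and the three are independent. For Gaussian $\zeta$, the variable $A_n$ has the law of $((n-1)Q-Q')/(2n)$. For both choices of $\zeta$, the function $\varphi_{A_n}$ converges locally uniformly to the characteristic function $\varphi_\infty$ of $(Q-k)/2$, which has no zeros.

\emph{(a) The first exponent, for $\nu<\infty$.} Let $s_n$ be as in part (ii), and let $\zeta$ be Gaussian. Let $\chi=\pm s_n$ with probability $1/(2n)$ each, and $\chi=0$ otherwise. Then $\varepsilon_\nu\le Cs_n$. For $x\in\R$,
\[
\P\Big(F\le s_nx-\frac{\E Q'}{2n}\Big)=\P\Big(Q\le\frac{2n}{n-1}s_n(x-\Xi_n)\Big),\qquad
\Xi_n=\frac1{s_n}\Big(\sum_j\chi_j-\frac{Q'-\E Q'}{2n}\Big).
\]
Since $s_n\sqrt n\to\infty$, every moment of $\Xi_n$ stays bounded, and $\Xi_n$ converges in law to the difference $\Xi$ of two independent Poisson variables of mean $1/2$. The ratio $\P(Q\le y)/y^{k/2}$ is bounded on $(0,\infty)$ and has a positive limit as $y\downarrow0$. So the probability above, divided by $s_n^{k/2}$, converges to $c_k\E(x-\Xi)_+^{k/2}$ for some $c_k>0$. The same holds for $G$, with $N$ in place of $\Xi$.

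At $x=-j$ with $j$ a positive integer, we have
\[
\E(x-\Xi)_+^{k/2}\ge\P(\Xi=-j-1)\ge\frac{e^{-1}2^{-j-1}}{(j+1)!},\qquad\E(x-N)_+^{k/2}\le Ce^{-j^2/2}.
\]
The two limits therefore differ for a large fixed $j$, and $\Delta_n\ge cs_n^{k/2}$ for large $n$. Taking $k=1$ proves (ii). Taking $s_n=n^{1/\nu-1/2}$ gives $\Mmax\le C$ and $\Delta_n\ge cn^{-k(\nu-2)/(4\nu)}$.

\emph{(b) The first exponent, for $\nu=\infty$.} Only $k=1$ is needed, since \eqref{eq:rate} equals $n^{-1/2}$ for $k\ge2$. Let $\zeta$ be a random sign and let $\chi=0$. Then $F\ge-1/2$. On the other hand, $G<-1/2$ whenever $Q\le n^{-1/2}$ and $Q'>n+\sqrt n$. This event has probability at least $cn^{-1/4}$.

\medskip
The other two examples use the following observation. Suppose that $(\varphi_{F_n}-\varphi_{G_n})/q_n$ converges locally uniformly to a function $\phi\not\equiv0$. Then the Kolmogorov distance between $F_n$ and $G_n$ is at least $cq_n$ for large $n$. Indeed, choose a smooth compactly supported $w$ with $\int\phi w\ne0$, and put $\hat w(x)=\int e^{\ii tx}w(t)\,dt$. Then $|\E\hat w(F_n)-\E\hat w(G_n)|$ is at least $cq_n$ for large $n$, and it is at most $\int|\hat w'|$ times the distance.

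\emph{(c) The second exponent, for $\nu\le3$.} Let $\zeta$ be Gaussian and $q_n=n^{1-\nu/2}$. Let $\chi=\pm1$ with probability $q_n/(2n)$ each, and $\chi=0$ otherwise. Then $\Mmax\le C$ and, locally uniformly,
\[
\frac{\varphi_F(t)-\varphi_G(t)}{q_n}=\varphi_{A_n}(t)\,\frac{(1-q_n(1-\cos t)/n)^n-e^{-q_nt^2/2}}{q_n}
\longrightarrow\varphi_\infty(t)\Big(\cos t-1+\frac{t^2}2\Big).
\]
Hence $\Delta_n\ge cn^{-(\nu-2)/2}$.

\emph{(d) The third exponent.} Let $\zeta$ be uniform on $\{-1,1\}^k$. Fix a bounded variable $\xi$ with mean $0$, variance $1$ and $\E\xi^3\ne0$. The choices $\chi=\xi/\sqrt n$ and $\chi=-\xi/\sqrt n$ give two statistics $F_+$ and $F_-$. Both have $M_{\max;\infty}\le C$, and their Gaussian counterparts have the same law. Locally uniformly,
\[
\sqrt n\,\big(\varphi_{F_+}(t)-\varphi_{F_-}(t)\big)\longrightarrow\tfrac13(\ii t)^3\,\E\xi^3\,e^{-t^2/2}\varphi_\infty(t).
\]
By the observation and the triangle inequality, one of the two has $\Delta_n\ge cn^{-1/2}$.

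Part (i) follows by choosing the example whose exponent attains the minimum in \eqref{eq:rate}. \qed

\section{Proofs for Section~\ref{sec:tests}}\label{app:tests}

\begin{proof}[Proof of Corollary~\ref{cor:mmd}]
The kernel $u$ is positive semi-definite and $|u|\le4$. Hence $0\le D\le4$ and $M_{{\rm full};\infty}\le8$. The Cauchy--Schwarz inequality for $u$ gives $|g(z)+D|\le(u(z,z)D)^{1/2}\le2\sqrt D$, so $M_{{\rm cond};\infty}\le4\sqrt D$. Thus $\varepsilon_\infty\le8((1+nD)/n)^{1/2}$, and we apply Theorem~\ref{thm:main} with $\nu=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ksd}]
Let $X,X'$ be independent with law $R$. Differentiation gives
\[
u(x,x')=\kappa(x,x')\big(\ip x{x'}-(\ell^{-1}+\ell^{-2})|x-x'|^2+d/\ell\big),
\]
so $M_{{\rm full};3}\le C_B\sqrt d$. For smooth $\phi,\psi$ that grow at most polynomially together with their derivatives, Gaussian integration by parts gives
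\begin{equation}\label{eq:ibp}
\int\phi\,(\partial_l-x_l)\psi\,dR=-\int(\partial_l\phi+\mathbf m_l\phi)\,\psi\,dR .
\end{equation}
The function $\bar\kappa(x)=\E\kappa(x,X')$ takes values in $[0,1]$ and is proportional to $\exp(-|x-\mathbf m|^2/(2\ell+2))$. Using \eqref{eq:ibp} with $\phi=1$, we recover the formula from \cite{HLDG},
\[
\E u(x,X')=\bar\kappa(x)\Big(\ip{\mathbf m}x+\frac{\ip{\mathbf m}{x-\mathbf m}}{\ell+1}\Big).
\]
Hence $M_{{\rm cond};3}\le C_B|\mathbf m|$, and so $M_{\max;3}\le C_B\sqrt d$.

For a unit vector $v\perp\mathbf m$, the function $\phi(x)=\ip vx$ has mean $0$ and variance $1$ under $R$. Applying \eqref{eq:ibp} in both variables gives
\begin{align*}
\E[h(X,X')\phi(X)\phi(X')]&=\E[u(X,X')\phi(X)\phi(X')]\\
&=\E\big[\kappa(X,X')\big(1+|\mathbf m|^2\phi(X)\phi(X')\big)\big]\ge\E\kappa(X,X')\ge e^{-d/\ell}.
\end{align*}
The two inequalities use positive semi-definiteness of $\kappa$ and Jensen's inequality. By the min--max principle, $h$ has at least $d-1$ eigenvalues that are at least $e^{-B}$. So $\tau_6\ge e^{-B}\sqrt{d-7}$ and $M_{\max;3}/\tau_6\le C_B$. The result follows from Theorem~\ref{thm:rank}.
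\end{proof}

\end{document}
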